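\documentclass[aps,preprint,nobibnotes,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Preferred States and Hilbert Spaces in Generic Curved Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic formulation of quantum field theory in curved spacetime
is motivated by the expectation that a generic spacetime has no
preferred vacuum and, if it is open, no preferred Hilbert space. The
known no-go theorem excludes only states that depend locally on the
metric. We prove that the Klein-Gordon field admits no measurable
covariant choice of regular state, however nonlocal. This holds
arbitrarily close to Minkowski spacetime, and it still holds when all
spacetimes with symmetries, and any other meagre set, are discarded.
We also exclude a measurable covariant choice of irreducible
representation with bounded fluctuations at spatial infinity. For
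closed universes we obtain a model-independent version of the first
result. Measurability cannot be omitted.
\end{abstract}

\maketitle

\bigskip
\bigskip

If the geometry of spacetime singled out a vacuum state, quantum field
theory in curved spacetime could be set up much as it is in flat
spacetime. Wald \cite{wald} has argued that a generic spacetime singles
out no state, and that when its Cauchy surfaces are noncompact it does
not even single out a Hilbert space (see also \cite{witten}). These two
assertions are the reason why the formulation of \cite{wald,hw} rests
on a field algebra and an operator product expansion. They are
supported there by the absence of symmetries, but they are not proved.

The strongest result known to me is due to Fewster and Verch
\cite{fv,few}, who sharpened arguments of \cite{hw1,bfv}. They showed
that, under general assumptions, a nontrivial theory has no {\it
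natural} state, meaning a family of states that is preserved by every
causal isometric embedding of one spacetime into another. Naturality
requires the state in a region to depend only on the metric in that
region. The theorem therefore says nothing about nonlocal
prescriptions, such as that of Sorkin and Johnston \cite{aas,fvsj}.
One can attack a nonlocal prescription by finding a spacetime with no
acceptable state invariant under its isometries \cite{allen,kw}, but
this only shows that some exceptional spacetimes must be left out. As
for Hilbert spaces, it is known that time evolution is often not
unitary in a given Fock representation \cite{tv,aa}. I know of no
theorem that restricts the choice of representation in generic
spacetimes.

The difficulty is that covariance puts no condition on the state of
any one spacetime without isometries. Indeed, as we shall see, the
axiom of choice supplies a covariant choice of Hadamard state for all
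such spacetimes. A theorem about generic spacetimes must therefore
distinguish prescriptions that can be written down from those that
cannot. I shall do this by requiring measurability. The idea of using
measurability and Baire category in this way is taken from
Panagiotopoulos, Sparling and Christodoulou \cite{psc}, who applied it
to the observables of classical general relativity.

The mechanism can be seen in a single oscillator whose frequency
depends on time. Suppose that a rule assigns a state to each frequency
history, without reference to an origin of time. If the rule is
measurable, there is a finite stretch of history that generically
forces the spread of the position, at the middle of that stretch, below
some bound. Now let this stretch occur twice, with a long period of
parametric resonance in between. The commutator of the two position
operators can be made as large as we please, so the uncertainty
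relation is violated. We shall see that this obstruction survives in
field theory, where waves can also escape to infinity.

Let $(\Sigma,\gamma)$ be either Euclidean ${\mathbb R}^3$ or a closed,
connected, oriented Riemannian three-manifold. Put
$M={\mathbb R}\times\Sigma$ and $g_0=-dt^2+\gamma$. Fix any integer
$k\geq0$ and any $0<\delta\leq1/2$, and let
\begin{equation}
X=\{\,g \mbox{ smooth on } M : \|g-g_0\|_k\leq\delta\,\} \, ,
\end{equation}
where $\|\cdot\|_k$ is the supremum over $M$ of the norms of the
derivatives of order at most $k$, taken with respect to $dt^2+\gamma$.
For $g\in X$, causal curves have speed less than $2$ and the surfaces
of constant $t$ are spacelike Cauchy surfaces. We give $X$ the topology
of $C^\infty$ convergence on compact sets, which makes it separable and
completely metrizable. A set is {\it meagre} if it is a countable union
of nowhere dense sets. A property is {\it generic} in an open set if it
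fails only on a meagre subset.

Let $a$ be a translation (a time translation, if $\Sigma$ is closed).
We write $(\tau_ag)(x)=g(x+a)$ for metrics, and $f_a(x)=f(x-a)$ for
test functions and metric perturbations. Each $\tau_a$ is a
homeomorphism of $X$, and $x\mapsto x+a$ is an isometry from $\tau_ag$
to $g$.

Our main example is the real Klein-Gordon field,
\begin{equation}
\nabla^a\nabla_a\phi-m^2\phi-\xi R\phi=0 \, ,
\end{equation}
with arbitrary real $m^2$ and $\xi$. Let $E_g$ be the
advanced-minus-retarded Green operator, so that
$[\phi(f),\phi(f')]=iE_g(f,f')$. Up to sign, $E_g(f,f')$ is the
symplectic product of the solutions $E_gf$ and $E_gf'$ \cite{bgp}. It is
continuous in $g\in X$, by finite propagation speed and the usual
energy estimates. The Weyl algebra is generated by the unitaries
$W_g(f)=e^{i\phi(f)}$ with $f\in C_0^\infty(M)$ real. A state is {\it
regular} if $\mu\mapsto\omega(W_g(\mu f))$ is continuous for each $f$.
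We use the following terms.
\begin{itemize}
\item
A {\it prescription} assigns a state $\omega_g$ to each $g$ in a set
$C\subset X$ whose complement is meagre. The state may depend on the
whole of $g$.
\item
It is {\it covariant} if every isometry between members of $C$ that
preserves the orientations carries one assigned state to the other. We
shall use only the following special case:
\begin{equation}
\omega_{\tau_ag}\big(W_{\tau_ag}(f)\big)=\omega_g\big(W_g(f_a)\big)
\qquad \mbox{whenever } g,\tau_ag\in C \, .
\label{cov}
\end{equation}
\item
It is {\it measurable} if each function $g\mapsto\omega_g(W_g(f))$ is
Baire measurable. This means that preimages of Borel sets have the
{\it Baire property}, i.e., differ from open sets by meagre sets. All
Borel functions qualify, and in particular all functions obtained from
continuous ones by repeated pointwise limits of sequences.
\end{itemize}
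For the algebra of polynomials in the field, replace $W_g(f)$ by
$\phi(f)^2$ in these definitions.

A choice of Hilbert space is a choice of state up to equivalence of its
GNS representation. We allow all {\it factor} states, i.e., those whose
von Neumann algebra has trivial center. These include all pure states.
Two factor states are either quasi-equivalent or disjoint \cite{br}.
For a time translation $s$ with $\tau_sg\in C$, define a state on the
algebra of $g$ by
\begin{equation}
\omega_g^{(s)}\big(W_g(f_s)\big)=\omega_{\tau_sg}\big(W_{\tau_sg}(f)\big) \, .
\end{equation}
This is the state that the prescription yields when the origin of time
is moved to $t=s$. If the choice of Hilbert space is covariant, then
$\omega_g^{(s)}$ must be quasi-equivalent to $\omega_g$.

From now on, when $\Sigma={\mathbb R}^3$, let $f$ be a fixed real test
function with $E_{g_0}f\neq0$. The results are as follows.
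\begin{itemize}
\item
{\bf Theorem 1.} {\it Let $\Sigma={\mathbb R}^3$. No prescription of
regular states for the Klein-Gordon field is both covariant and
measurable. The same holds for arbitrary states on the polynomial
algebra. For any covariant prescription of either kind, measurable or
not, $\omega_g(\phi(f)^2)$ is unbounded on every neighborhood of the
Minkowski metric.}
\item
{\bf Theorem 2.} {\it Let $\Sigma={\mathbb R}^3$, and consider a
measurable prescription of regular factor states for the Klein-Gordon
field. Suppose that either

(i) each of its representations contains a normal state in which the
expectation value of $\phi(f_{\vec x})^2$ is bounded as $\vec x$ ranges
over the spatial translations, or

(ii) eq.(\ref{cov}) holds for spatial translations.

\noindent Then for generic $g$ there is an $s$ such that $\omega_g$ and
$\omega_g^{(s)}$ are disjoint.}
\item
{\bf Theorem 3.} {\it Let $\Sigma$ be closed, and consider any locally
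covariant theory that has the time-slice property and satisfies
conditions (a)--(c) below. If it admits a covariant, measurable
prescription of normal states, then its relative Cauchy evolution is
trivial for every compactly supported perturbation $w$ of $g_0$ with
$\|w\|_k\leq\delta$ whose support has nonempty causal complement.}
\end{itemize}
No state is assumed to be quasi-free or Hadamard. Condition (ii) covers
prescriptions that use a Cauchy surface but no origin in space. For
$m^2>0$, an example is the deformation construction of \cite{fnw}, in
which the metric is made flat to the past of $t=0$ and the Minkowski
vacuum is chosen there.

The proofs follow, beginning with the properties of $X$ that they
share.

\medskip

\noindent
{\it Generic metrics:} Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(B)]
If countably many sets with the Baire property cover all but a meagre
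part of a nonempty open set $O$, then one of them is generic in some
nonempty open $U\subset O$.
\item[(L)]
For each nonempty open $U\subset X$ there are a compactly supported $h$
with $g_0+h\in X$ and a compact set $K\supset{\rm supp}\,h$ such that
$U$ contains every $g\in X$ that equals $g_0+h$ on $K$.
\end{itemize}
The first is the Baire category theorem \cite{kechris}. For the second,
take $g\in U$ and multiply $g-g_0$ by $1-\epsilon$ and by a cutoff that
equals $1$ on a large compact set and varies slowly enough to preserve
the bound $\delta$. Note also that perturbations with disjoint supports
can be added without leaving $X$.

The next lemma shows that a prescription is free to ignore all
spacetimes with symmetries. For compact manifolds, a result of this
type was proved by Mounoud \cite{mounoud}.

\smallskip
\noindent
{\bf Lemma 1.} {\it A generic $g\in X$ has no isometry other than the
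identity.}

\smallskip
\noindent
{\it Proof.} Let $I_g=(R,\Box R,\dots,\Box^4R):M\rightarrow{\mathbb R}^5$.
Let $q$ run over a countable dense subset of $M$, and let $B$ run over
those closed balls from a countable base that do not contain $q$. A
metric with a nontrivial isometry lies in one of the closed sets
$Z_{q,B}=\{g:I_g(q)\in I_g(B)\}$. It suffices to approximate any $g$ by
metrics outside $Z_{q,B}$, and we may assume that $\|g-g_0\|_k<\delta$.

Replace $g$ by $e^{2u}g$, where
$u=\theta\sum_{j=0}^4c_j(t-t(q))^{2j+2}$ and $\theta$ is a bump
function that equals $1$ near $q$ and vanishes near $B$. This does not
change $I_g(B)$, which has measure zero in ${\mathbb R}^5$. The first
variation of $\Box^jR$ is $-6\Box^{j+1}u$ plus terms with fewer
derivatives of $u$. Hence the Jacobian of $I(q)$ with respect to $c$ at
$c=0$ is triangular, with nonzero diagonal entries
$-6(2j+2)!\,(g^{tt})^{j+1}$. By the inverse function theorem,
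arbitrarily small $c$ move $I(q)$ off $I_g(B)$. $\blacksquare$

\medskip

\noindent
{\it The uncertainty relation:} Call a state {\it $n$-bounded} on a
test function $f'$ if
\begin{equation}
{\rm Re}\,\omega\big(W(\mu f')\big)\geq 9/10
\qquad\mbox{for all } |\mu|\leq1/n \, .
\end{equation}
A regular state is $n$-bounded on any given $f'$ for all large $n$.
Since $1-\cos y\leq y^2/2$, it suffices that
$\omega(\phi(f')^2)\leq n^2/5$.

\smallskip
\noindent
{\bf Lemma 2.} {\it If $\omega$ is $n$-bounded on $f'$ and
$|E(f',f'')|\geq\pi n^2$, then
${\rm Re}\,\omega(W(\mu f''))\leq7/8$ for some $|\mu|\leq1/n$. In
particular, $\omega$ is not $n$-bounded on $f''$.}

\smallskip
\noindent
{\it Proof.} Choose $\mu$ with $\mu^2|E(f',f'')|=\pi$. Then
$A=W(\mu f')$ and $B=W(\mu f'')$ anticommute, so the GNS vector
satisfies
\begin{equation}
2=\|(\Omega-AB\Omega)+(\Omega-BA\Omega)\|
\leq2\|\Omega-A\Omega\|+2\|\Omega-B\Omega\| \, .
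\end{equation}
Since $\|\Omega-A\Omega\|^2=2-2\,{\rm Re}\,\omega(A)\leq1/5$, we must
have $\|\Omega-B\Omega\|\geq1/2$. This gives
${\rm Re}\,\omega(B)\leq7/8$. $\blacksquare$

\smallskip
On the polynomial algebra we take ``$n$-bounded'' to mean
$\omega(\phi(f')^2)\leq n^2$. The last sentence of Lemma 2 then follows
from $\omega(\phi(f')^2)\,\omega(\phi(f'')^2)\geq E(f',f'')^2/4$.

\medskip

\noindent
{\it Amplification of the commutator:} Let $\Sigma={\mathbb R}^3$. The
set $G=\{g\in X:E_gf\neq0\}$ is open and contains $g_0$. The key step
is to show that any finite piece of geometry can be repeated so that
the two copies of $\phi(f)$ have a large commutator. We use parametric
resonance, which is familiar from cosmological particle creation
\cite{tb}.

\smallskip
\noindent
{\bf Lemma 3.} {\it Let $U\subset G$ be nonempty and open, and let
$L>0$. There are translations $a=(s,\vec a)$, with $s$ arbitrarily
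large and $\vec a\in{\mathbb Q}^3$, for which the open set
\begin{equation}
V=\{\,g\in U:\ \tau_ag\in U,\ \ |E_g(f,f_a)|>L\,\}
\label{V}
\end{equation}
is nonempty.}

\smallskip
\noindent
{\it Proof.} Take $h$ and $K$ from (L), put $g_1=g_0+h$, and choose $T$
so that $K$ and ${\rm supp}\,f$ lie in $|t|<T$. The solution
$u=E_{g_1}f$ is nonzero, so its Cauchy data at $t=\pm T$ are nonzero
and compactly supported. Their spatial Fourier transforms are analytic.
We can therefore choose a wave vector $\vec p$ at which neither
transform vanishes, with $p_1^2\neq p_2^2$ and
$\nu^2\equiv m^2+|\vec p\,|^2>0$. Put
\begin{equation}
y_\pm=\big(\hat u,\ \nu^{-1}\partial_t\hat u\big)(\pm T,\vec p\,)
\in{\mathbb C}^2\setminus\{0\} \, .
\end{equation}

We first construct a single pulse. Let $\beta\geq0$ be smooth, nonzero
and supported in $(0,d)$, where $d=\pi/4\nu$, and consider
\begin{equation}
-dt^2+e^{2\epsilon\beta(t)}dx_1^2+e^{-2\epsilon\beta(t)}dx_2^2+dx_3^2 \, .
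\end{equation}
This metric lies in $X$ for small $\epsilon$. It has the Minkowski
volume element, and $R=2\epsilon^2\dot\beta^2$. The Fourier mode
$\vec p$ of a solution obeys the real equation
\begin{equation}
\ddot v+\big[\nu^2+\epsilon q(t)+O(\epsilon^2)\big]v=0 \, ,
\qquad q=2(p_2^2-p_1^2)\beta \, .
\end{equation}
Let $P\in SL(2,{\mathbb R})$ be its transfer matrix from $t=0$ to $t=d$
in the variables $(v,\dot v/\nu)$. For a real solution put
$z=e^{i\nu t}(v+i\dot v/\nu)$. Then
\begin{equation}
\dot z=-\frac{i\epsilon q}{2\nu}\big(z+e^{2i\nu t}\bar z\big)+O(\epsilon^2) \, .
\end{equation}
The coefficient of $\bar z(0)$ in $z(d)$ is thus
$-(i\epsilon/2\nu)\int qe^{2i\nu t}dt+O(\epsilon^2)$. It is nonzero for
small $\epsilon\neq0$, because $q$ has one sign and $\cos2\nu t>0$ on
its support. A rotation would act complex linearly on $z$, so $P$ is
not a rotation. Fixing such an $\epsilon$, we have
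\begin{equation}
P=\Theta_1D\Theta_2 \, ,\qquad D={\rm diag}(\lambda,\lambda^{-1}) \, ,
\qquad\lambda>1 \, ,
\end{equation}
with $\Theta_1,\Theta_2\in SO(2)$.

Evolution in flat spacetime rotates $(v,\dot v/\nu)$ at the rate $\nu$,
so any rotation can be produced by waiting for a time of at most
$2\pi/\nu$. For any chosen $\Theta,\Theta'\in SO(2)$, a train of $N$
pulses with suitable pauses before, between and after them therefore
has transfer matrix $\Theta'D^N\Theta$ at $\vec p$. Its duration $T_N$
lies between $Nd$ and $(N+1)(d+2\pi/\nu)$.

Put $a=(2T+T_N,\vec a)$. Let $g$ equal $g_1$ for $t\leq T$, the train
for $T\leq t\leq T+T_N$, and $g_1(x-a)$ for $t\geq T+T_N$. Then
$g\in X$. Both $g$ and $\tau_ag$ equal $g_1$ for $|t|\leq T$, so both
lie in $U$.

It remains to estimate $c_N(\vec a)=E_g(f,f_a)$. The data of $E_gf$ at
the start of the train are those of $u$ at $t=T$. The data of $E_gf_a$
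at the end of the train are those of $u$ at $t=-T$, translated by
$\vec a$. Evaluate the symplectic product at the end of the train, and
take the Fourier transform in $\vec a$. This gives
\begin{align}
\pm\nu^{-1}\hat c_N(\vec p\,)&=\det\big(\Theta'D^N\Theta y_+,\ \bar y_-\big)
\nonumber\\
&=\lambda^N(\Theta y_+)_1(\Theta'^{-1}\bar y_-)_2
-\lambda^{-N}(\Theta y_+)_2(\Theta'^{-1}\bar y_-)_1 \, .
\end{align}
Since $y_\pm\neq0$, we can fix $\Theta$ and $\Theta'$ so that the
coefficient of $\lambda^N$ is nonzero. On the other hand, $c_N$ is
continuous, and by finite propagation speed it is supported in a ball
of radius $O(N)$. Hence, for large $N$,
\begin{equation}
\sup|c_N|\geq\mbox{const}\cdot N^{-3}\lambda^N
\end{equation}
with a positive constant. For every sufficiently large $N$ there is
thus a rational $\vec a$ with $|c_N(\vec a)|>L$. $\blacksquare$

\medskip

\noindent
{\it Nonexistence of a preferred state:} To prove Theorem 1, take a
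covariant prescription and let
\begin{equation}
B_n=\{\,g\in C:\ \omega_g \mbox{ is $n$-bounded on } f\,\} \, .
\label{Bn}
\end{equation}
We claim that $B_n$ is not generic in any nonempty open $U\subset G$.
Suppose that it is, and apply Lemma 3 with $L=\pi n^2$. Since $\tau_a$
is a homeomorphism, a generic $g\in V$ has both $g\in B_n$ and
$\tau_ag\in B_n$. Such a $g$ exists because $V$ is nonempty and open.
By eq.(\ref{cov}), $\omega_g$ is $n$-bounded on both $f$ and $f_a$.
This contradicts Lemma 2.

Taking $U$ to be a neighborhood of $g_0$, we obtain the last assertion
of the theorem. If the prescription is also measurable, then each $B_n$
has the Baire property, since by regularity only rational $\mu$ need be
tested. The sets $B_n$ cover $C$. By (B), one of them is generic in a
nonempty open subset of $G$, contrary to the claim. The same argument
applies to the polynomial algebra. $\blacksquare$

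\medskip

\noindent
{\it Nonexistence of a preferred Hilbert space:} For Theorem 2 we need
the standard fact that the states in a factor representation agree at
spatial infinity \cite{br}.

\smallskip
\noindent
{\bf Lemma 4.} {\it Let $\omega$ be a factor state, and let $\omega'$ be
normal in its representation $\pi$. Let $W_j$ be Weyl operators whose
test functions are supported in the translates of a fixed compact set
by spatial vectors $\vec x_j\rightarrow\infty$. Then
$\omega(W_j)-\omega'(W_j)\rightarrow0$.}

\smallskip
\noindent
{\it Proof.} Each Weyl operator commutes with $W_j$ for large $j$. Every
weak limit point of $\pi(W_j)$ therefore lies in the center, so it is a
multiple of the identity, on which the two states agree. Bounded sets
are weakly compact, and normal states are weakly continuous on them.
$\blacksquare$

\smallskip
Now let $O\subset X$ be any nonempty open set. We first show that there
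are an integer $n$ and nonempty open sets $U_0\subset O$ and
$U\subset G$ such that a generic $g\in U_0$ lies in $C$ and satisfies
\begin{equation}
\vec x\in{\mathbb Q}^3,\quad|\vec x|\geq n,\quad\tau_{\vec x}g\in U
\quad\Longrightarrow\quad
\omega_g \mbox{ is $n$-bounded on } f_{\vec x} \, .
\label{star}
\end{equation}

In case (i), let $\omega'$ be the state with bounded fluctuations. There
is a $\mu_0>0$ such that
${\rm Re}\,\omega'(W(\mu f_{\vec x}))\geq19/20$ for all
$|\mu|\leq\mu_0$ and all $\vec x$. Apply Lemma 4 to arbitrary sequences
$W(\mu_jf_{\vec x_j})$ with $|\mu_j|\leq\mu_0$. It shows that, for some
$n$ depending on $g$, the state $\omega_g$ is $n$-bounded on
$f_{\vec x}$ for all rational $\vec x$ with $|\vec x|\geq n$. For each
$n$ the set of such $g$ has the Baire property. So (B) provides $n$ and
$U_0$, and we take $U=G$.

In case (ii), (B) provides $n$ and $U\subset G$ such that the set $B_n$
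of eq.(\ref{Bn}) is generic in $U$. A generic $g$ lies in $C$ and has
none of its countably many rational spatial translates in
$U\setminus B_n$. Then eq.(\ref{star}) follows from spatial covariance,
and we take $U_0=O$.

By (L), the open set $U_1=U_0\cap\tau_s^{-1}U_0$ is nonempty for all
large $s$. Choose such an $s$, together with $a=(s,\vec a)$ and $V$,
from Lemma 3 with $L=\pi n^2$. For each $j$, consider the set of $g$
with $\tau_{\vec x}g\in V$ for some rational $\vec x$ with
$|\vec x|>j$. It is open. It is also dense, since by (L) we may add a
distant copy of a compactly supported perturbation that realizes $V$.
Thus, for a generic $g\in U_1$, there are rational
$\vec x_j\rightarrow\infty$ with $\tau_{\vec x_j}g\in V$, and both $g$
and $\tau_sg$ lie in $C$ and satisfy eq.(\ref{star}).

Fix such a $g$. For large $j$, the three conditions in eq.(\ref{V}) give
the following.
\begin{itemize}
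\item
Since $\tau_{\vec x_j}g\in U$, the state $\omega_g$ is $n$-bounded on
$f_{\vec x_j}$.
\item
Since $\tau_{\vec x_j+\vec a}(\tau_sg)\in U$, the state
$\omega_g^{(s)}$ is $n$-bounded on $f_{\vec x_j+a}$.
\item
We have $|E_g(f_{\vec x_j},f_{\vec x_j+a})|>\pi n^2$.
\end{itemize}
By Lemma 2 there are $|\mu_j|\leq1/n$ such that
$W_j=W_g(\mu_jf_{\vec x_j+a})$ satisfies
\begin{equation}
{\rm Re}\,\omega_g(W_j)\leq7/8 \, ,\qquad
{\rm Re}\,\omega^{(s)}_g(W_j)\geq9/10 \, .
\end{equation}
By Lemma 4 the two states are not quasi-equivalent, so they are
disjoint.

We have shown that every nonempty open $O$ contains a nonempty open set
in which the conclusion of Theorem 2 is generic. The union of these
sets is open and dense, and countably many of them cover it. The
conclusion is therefore generic in $X$. $\blacksquare$

\medskip

\noindent
{\it General theories in closed universes:} Let $\Sigma$ be closed. Let
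$\mathcal A$ be a locally covariant theory in the sense of \cite{bfv},
with values in $C^*$-algebras and with the time-slice property. If two
metrics within $\delta$ of $g_0$ in the norm $\|\cdot\|_0$ agree on a
slab $I\times\Sigma$, both of their algebras are isomorphic to that of
the slab. This identifies the two algebras, and the identification is
unchanged when the interval $I$ is shrunk.

For compactly supported $h$ with $\|h\|_0\leq\delta$, the {\it relative
Cauchy evolution} $r(h)$ is the automorphism of ${\mathcal A}(g_0)$
obtained by passing to ${\mathcal A}(g_0+h)$ in the past of $h$ and
returning in its future. Let $\alpha_s$ denote time translation on
${\mathcal A}(g_0)$. The definition gives
\begin{equation}
\alpha_sr(h)\alpha_{-s}=r(h_s) \, ,\qquad r(h+h')=r(h')r(h) \, ,
\label{rce}
\end{equation}
the second equation holding when $h'$ is supported at later times than
$h$. Moreover, $r(h)$ fixes the algebra ${\mathcal A}(O)$ of any region
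$O$ that is causally disjoint from ${\rm supp}\,h$ \cite{fv}.

The hypotheses of Theorem 3 are that ${\mathcal A}(g_0)$ acts faithfully
on a separable Hilbert space $\mathcal H$, and that:
\begin{itemize}
\item[(a)]
$\alpha_s$ is implemented by $e^{isH}$, with $H\geq0$.
\item[(b)]
For every small open double cone $O$, the algebras
$\alpha_s{\mathcal A}(O)$, $s\in{\mathbb R}$, together act irreducibly.
\item[(c)]
$r(h)$ is implemented by a unitary $S(h)$. For each density matrix
$\rho$, the map $h\mapsto S(h)\rho S(h)^*$ is continuous in trace norm
when the supports are confined to a fixed compact set.
\end{itemize}
The continuity of $h\mapsto S(h)^*\rho S(h)$ follows from (c), since
conjugation by a unitary is an isometry.

Fix a smooth function $0\leq\chi(t)\leq1$ that vanishes for $t\leq-1$
and equals $1$ for $t\geq0$. Define
$\kappa_g:{\mathcal A}(g_0)\rightarrow{\mathcal A}(g)$ by passing to the
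metric $g_0+\chi(g-g_0)$ in $t<-1$, and from there to $g$ in $t>0$. The
state $\omega_g$ is called {\it normal} if
$\rho_g=\omega_g\circ\kappa_g$ is given by a density matrix on
$\mathcal H$. The prescription is called {\it measurable} if
$g\mapsto\rho_g(A)$ is Baire measurable for every
$A\in{\mathcal A}(g_0)$. We write $\|\cdot\|_1$ for the trace norm.

The proof of Theorem 3 has three steps. The first produces a state that
is nearly invariant under all evolutions. For $s>0$, covariance gives
\begin{equation}
\rho_{\tau_sg}=\rho_g\circ\beta_{g,s} \, ,\qquad
\beta_{g,s}=\kappa_g^{-1}\kappa_{g,s}\,\alpha_s \, ,
\end{equation}
where $\kappa_{g,s}$ is defined like $\kappa_g$ but with the translated
cutoff $\chi_s$. Let $0\leq\zeta(t)\leq1$ be any smooth function that
equals $1$ for $t\leq s+1$ and vanishes for large $t$. Put
$h_1=\chi\zeta(g-g_0)$ and $h_2=\chi_s\zeta(g-g_0)$. Then $\kappa_g$ and
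$\kappa_{g,s}$ can be computed with the metrics $g_0+h_1$ and $g_0+h_2$,
passing to $g$ on the slab $s<t<s+1$. These two metrics agree for all
$t>s$, so their identification on that slab is the same as their
identification through $g_0$ in the far future. Hence
\begin{equation}
\beta_{g,s}=r(h_1)^{-1}r(h_2)\,\alpha_s \, .
\label{beta}
\end{equation}
By (c), $g\mapsto\rho\circ\beta_{g,s}$ is continuous in trace norm for
each density matrix $\rho$.

The function $g\mapsto\|\rho_g-\rho\|_1$ is measurable. Indeed, by
Kaplansky's density theorem it is a supremum over a countable subset of
the unit ball of ${\mathcal A}(g_0)$. The set of density matrices is
separable, so (B) provides a density matrix $\rho$ and a nonempty open
$U$ in which generically $\|\rho_g-\rho\|_1\leq1/8$. It follows that
\begin{equation}
\|\rho\circ\beta_{g,s}-\rho\|_1\leq1/4
\label{near}
\end{equation}
for generic $g\in U\cap\tau_s^{-1}U$. By continuity, this holds for
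every $g$ in that open set.

Take $h$ and $K$ for $U$ from (L), and choose $T>1$ so that $K$ lies in
$|t|<T$. Let $l\geq0$, and let $w$ be any perturbation supported in
$0<t<l$ with $\|w\|_k\leq\delta$. Put $s=2T+l$ and
$g=g_0+h+w_T+h_s$, so that $g\in U\cap\tau_s^{-1}U$. Choosing $\zeta=1$
for $t\leq s+T$, we have $h_1=\chi h+w_T+h_s$ and $h_2=(\chi h)_s$.
Eqs.(\ref{rce}) and (\ref{beta}) then give
\begin{equation}
\beta_{g,s}=\big[r(\chi h)^{-1}\alpha_T\big]\;
\big[r(w)^{-1}\alpha_l\big]\;
\big[\alpha_Tr(h)^{-1}r(\chi h)\big] \, .
\end{equation}
The outer factors do not depend on $w$ or $l$. By eq.(\ref{rce}), the
middle factors $\sigma=r(w)^{-1}\alpha_l$ form a semigroup $\Gamma$ that
contains the identity. Put $\rho_1=\rho\circ r(\chi h)^{-1}\alpha_T$.
Comparing eq.(\ref{near}) for $\sigma$ with eq.(\ref{near}) for the
identity, we obtain
\begin{equation}
\|\rho_1\circ\sigma-\rho_1\|_1\leq1/2
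\qquad\mbox{for all } \sigma\in\Gamma \, .
\label{almost}
\end{equation}

The second step makes the invariance exact. The Powers-St{\o}rmer
inequality \cite{ps} states that
$\|\rho^{1/2}-\rho'^{1/2}\|_2^2\leq\|\rho-\rho'\|_1$, where
$\|\cdot\|_2$ is the Hilbert-Schmidt norm. By eq.(\ref{almost}), the
closed convex hull of the operators $(\rho_1\circ\sigma)^{1/2}$ lies
within $2^{-1/2}$ of the unit vector $\rho_1^{1/2}$. So it does not
contain $0$. Each element of $\Gamma$ maps this hull isometrically into
itself, and therefore fixes its unique element $Q$ of least norm.

Thus $Q$ is a nonzero, positive, compact operator that commutes with
every $e^{isH}$. It also commutes with $S(w)$ for all the $w$ considered
above, and hence, by time translation, for all compactly supported $w$
with $\|w\|_k\leq\delta$. An eigenspace $\mathcal V$ of $Q$ with nonzero
eigenvalue is finite dimensional and invariant under all of these
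unitaries. Choose an eigenvector $\Psi\in{\mathcal V}$ of $H$.

The third step adapts the use of the Reeh-Schlieder property in
\cite{fv}. First, ${\mathcal A}(O)\Psi$ is dense for every double cone
$O$. To see this, let $\Phi$ be orthogonal to it, and take the $A_i$ in
the algebra of a smaller double cone whose closure lies in $O$. Then
$\langle\Phi|\alpha_{s_1}(A_1)\cdots\alpha_{s_n}(A_n)\Psi\rangle$
vanishes for small $s_i$. By (a) it is the boundary value of a function
analytic in $s_1,s_2-s_1,\dots,s_n-s_{n-1}$ in the upper half planes, so
it vanishes identically. Then $\Phi=0$ by (b).

Now let $w$ be as in the theorem, and put $S_s=e^{isH}S(w)e^{-isH}$.
There are a small double cone $O$ and an $s_0>0$ such that $S_s$
commutes with ${\mathcal A}(O)$ for $|s|<s_0$. Since $\mathcal V$ is
finite dimensional, $S_s\Psi$ is a finite sum of exponentials in $s$.
Thus $F(d/ds)S_s\Psi=0$ for some nonzero polynomial $F$. For
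$\theta\in C_0^\infty(-s_0,s_0)$, the operator
\begin{equation}
\int\big(F(-d/ds)\theta\big)(s)\,S_s\,ds
\end{equation}
commutes with ${\mathcal A}(O)$ and annihilates $\Psi$, so it vanishes.
Conjugating by time translations, we see that it vanishes for all
$\theta\in C_0^\infty({\mathbb R})$.

The matrix elements of $S_s$ therefore solve a differential equation
with constant coefficients, and so they are analytic in $s$. It follows
that $S_s$ commutes with ${\mathcal A}(O)$ for all $s$. Equivalently,
$S(w)$ commutes with every time translate of ${\mathcal A}(O)$. By (b),
$S(w)$ is a multiple of the identity, so $r(w)$ is trivial.
$\blacksquare$

\smallskip
The derivative of $r(w)$ with respect to $w$ is the commutator with the
stress-energy tensor \cite{bfv}. Under its hypotheses, Theorem 3 thus
leaves room for a preferred state only in theories whose stress-energy
tensor commutes with every observable.

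\bigskip

We close by reviewing which hypotheses are needed and what has not been
shown.
\begin{itemize}
\item
Measurability cannot be omitted from Theorem 1. Using the axiom of
choice, select one member of each isometry class of spacetimes without
symmetries, and a quasi-free Hadamard state on it \cite{fnw}. Transport
this state to the other members by the unique isometry. By Lemma 1 this
is a covariant prescription. On the other hand, it is consistent with
Zermelo-Fraenkel set theory and dependent choice that every subset of
$X$ has the Baire property \cite{shelah}. As in \cite{psc}, some strong
form of the axiom of choice is therefore unavoidable.
\item
Regularity cannot be omitted either. The trace state, which vanishes on
every Weyl operator other than the identity, is covariant \cite{few} and
measurable.
\item
For prescriptions that are local, measurability is not needed. The
metric constructed in Lemma 3 with $h=0$ is flat on slabs containing the
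supports of $f$ and $f_a$. Together with Lemma 2, this recovers the
nonexistence of natural regular states for the Klein-Gordon field.
\item
Only translations were used. The theorems therefore also apply to
prescriptions that are allowed to use the vector field $\partial_t$ and
the foliation by surfaces of constant $t$, provided that no leaf is
marked.
\item
No field equation or asymptotic condition was imposed on the metric.
Special classes, such as spacetimes that are stationary in the past, may
well have preferred states. I have not decided whether (i) and (ii) can
both be dropped from Theorem 2, or whether Theorem 3 extends to open
universes.
\end{itemize}

In summary, the nonexistence of a preferred vacuum asserted in
\cite{wald} holds for generic spacetimes, and it does not depend on
requiring the state to be constructed locally. In open universes the
same is true of Hilbert spaces with bounded fluctuations at infinity.
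Since the polynomial version of Theorem 1 uses only the two-point
function, it also bears directly on the operator product expansion. The
coefficient of the identity in the product $\phi(x_1)\phi(x_2)$ is
constructed covariantly from the metric, but no measurable covariant
rule, even a nonlocal one, can complete it to the two-point function of
a state in generic spacetimes.

\end{document}
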